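\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The Rigidity Problem for \'Etale Correspondences]{The Rigidity Problem for \'Etale Correspondences in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an \'etale correspondence of projective hyperbolic curves that has no core, the rigidity problem asks on how many parameters the curves can depend. In characteristic zero they depend on none, by theorems of Margulis and Mochizuki. In this paper, we bound the first-order deformations of such correspondences in characteristic $p$, construct families of them by adding wild ramification, and show that the largest number of parameters in genus at most $g$ lies between $\frac12\log_p g - C$ and $\log_p(g-1)+2$, where $C$ is an absolute constant. We deduce that Mochizuki's finiteness theorem for isogenous curves holds in characteristic $p$ for every curve of genus $g$ with at least $\log_p(g-1)+2$ moduli.
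\end{abstract}

\subjclass[2020]{14H30, 14G17 Primary; 14H10, 14H60, 11S15 Secondary}
\maketitle

\section{Introduction}

An \'etale correspondence of complex hyperbolic curves that has no core admits no deformations. In characteristic $p$ it may admit some, and the \emph{rigidity problem} (see Problem~\ref{rigprob}) asks how many. Our principal goal is to show that the greatest possible number of moduli is unbounded, and that it grows exactly logarithmically with the genus. As an application, we shall answer the \emph{finiteness problem} (see Problem~\ref{finprob}) affirmatively for all curves of genus $g$ outside a countable union of subvarieties of $M_g$ of logarithmic dimension.

Throughout, $k$ is an algebraically closed field, and curves are smooth, projective and connected. A curve is \emph{hyperbolic} if its genus is at least two.

\subsection{The Finiteness Problem}

Following Mochizuki~\cite{Moc98}, we call two curves \emph{isogenous} if some curve is a finite \'etale cover of both.

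\begin{problem}[Finiteness Problem]\label{finprob}
Let $X$ be a hyperbolic curve over $k$, and let $g'\ge 2$. Are there, up to isomorphism, only finitely many curves of genus $g'$ over $k$ that are isogenous to $X$?
\end{problem}

\begin{thm}[Theorem A in~\cite{Moc98}]
If $k$ has characteristic zero, then Problem~\ref{finprob} has an affirmative answer.
\end{thm}

The proof divides into two cases, which are distinguished by the following notion.

\begin{defn}
An \emph{\'etale correspondence} over $k$ is a finite family $(f_j\colon Z\to X_j)_{1\le j\le m}$ of finite \'etale morphisms of hyperbolic curves over $k$. We say that each $X_j$ \emph{occurs} in the correspondence. The correspondence \emph{has a core} if the intersection of the subfields $k(X_j)$ of $k(Z)$ is larger than $k$.
\end{defn}

\begin{remark}
It is customary to require $m=2$. Our upper bounds hold for all $m$, and our examples have $m=2$.
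\end{remark}

Correspondences with a core may be studied by Galois theory. To treat the others, Mochizuki used the commensurator criterion of Margulis~\cite{Mar91}.

\begin{thm}[Margulis, Mochizuki]\label{arith}
Suppose that $X_1\leftarrow Z\to X_2$ is an \'etale correspondence without a core in characteristic zero. Then $X_1$, $X_2$ and $Z$ are uniformized by arithmetic Fuchsian groups. In particular, they are defined over $\overline{\mathbb{Q}}$.
\end{thm}

\subsection{The Rigidity Problem}

Suppose now that $k$ has characteristic $p>0$. An \'etale correspondence over $k$ need not lift to characteristic zero, and so Theorem~\ref{arith} does not control it. In order to compare the two situations, we count parameters as follows.

\begin{defn}
The \emph{number of moduli} $\mu(X)$ of a curve $X$ of genus $g\ge2$ over $k$ is the least transcendence degree over $\mathbb{F}_p$ of an algebraically closed subfield of $k$ over which $X$ is defined. Equivalently, $\mu(X)$ is the dimension of the closure of the point determined by $X$ in the coarse moduli space $M_g$ over $\Fbar$.
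\end{defn}

\begin{problem}[Rigidity Problem]\label{rigprob}
Let $\mu_p(g)$ be the largest number of moduli of a curve of genus at most $g$, over any algebraically closed field of characteristic $p$, that occurs in an \'etale correspondence without a core. (If there is no such curve, let $\mu_p(g)=0$.) Is $\mu_p(g)$ bounded? If not, how quickly does it grow with $g$?
\end{problem}

The search for an analogue of Theorem~\ref{arith} in characteristic $p$ was taken up by Krishnamoorthy in~\cite{Kri18}, and Problem~\ref{rigprob} is a quantitative form of the issue of deformations discussed in Section~3 of that paper. Krishnamoorthy describes there an example of Chai, in which a Hecke correspondence on a central leaf of a Hilbert modular threefold moves in a one-parameter family. The modular curves of $\mathcal{D}$-elliptic sheaves~\cite{LRS93} also move in one-parameter families. We know of no earlier example with more than one modulus.

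Krishnamoorthy proved, moreover, that the absence of a core is preserved under specialization, and that a correspondence without a core has at most one \emph{\'etale clump}, that is, at most one finite orbit of unramified points. The latter result generalizes a theorem of Hallouin and Perret~\cite{HP14}, and Bella\"iche has studied the corresponding question for self-correspondences in~\cite{Bel23}. The basic example of a clump is the supersingular locus of a Shimura curve.

We shall prove (see Theorem~\ref{mainthm}) that there is an absolute constant $C$ such that
\[
\tfrac12\log_p g - C\ \le\ \mu_p(g)\ <\ \log_p(g-1)+2
\]
for all $p$ and all $g\ge 2$, and (see Theorem~\ref{finthm}) that Problem~\ref{finprob} has an affirmative answer for every curve $X$ of genus $g$ with $\mu(X)\ge\log_p(g-1)+2$.

For the upper bound, we specialize to $\Fbar$ and show that all but at most one dimension of the space of first-order deformations is accounted for by principal parts of vector fields along a clump. The pole orders of these principal parts must be congruent modulo increasing powers of $p$, and there are therefore few of them. For the lower bound, we cover a Shimura curve by curves that are wildly ramified above the supersingular locus, and let the local extensions vary in equal characteristic. This construction generalizes the addition of Igusa level structure described in~\cite[\S3]{Kri18}. Finally, the finiteness theorem requires a substitute for the lower bound on the area of a hyperbolic orbifold, since that bound fails for wild orbifolds. We obtain one from the Hasse--Arf theorem.

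\section{Preliminary Definitions and Background}

This section fixes notation and collects known results. We include the proofs that are short.

\subsection{Cores and Galois Theory}\label{coress}

In this subsection, the characteristic of $k$ is arbitrary. Let $(f_j\colon Z\to X_j)$ be an \'etale correspondence over $k$, and let $\Omega$ be a maximal everywhere unramified extension of $k(Z)$. Then $\Omega$ is also a maximal unramified extension of each $k(X_j)$. We write $\Pi_j=\Gal(\Omega|k(X_j))$, and we let $G$ be the subgroup of $\Aut(\Omega|k)$ generated by the groups $\Pi_j$. Thus $\Omega^G=\bigcap_j k(X_j)$. For $m=2$, the next two lemmas are contained in~\cite[\S\S3--4]{Kri18}.

\begin{lem}\label{corelem}
The correspondence has a core if and only if there exists a connected finite \'etale cover $W$ of $Z$ that is Galois over every $X_j$. In this case, $\Omega$ is Galois over $\Omega^G$.
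\end{lem}

\begin{proof}
If $W$ exists, then the groups $\Gal(W|X_j)$ generate a subgroup of the finite group $\Aut(W)$. Its fixed field is $\bigcap_j k(X_j)$, which is therefore larger than $k$. Conversely, suppose that $\Omega^G\ne k$. Then $\Omega$ is algebraic, and hence Galois, over $\Omega^G$, and we may take $k(W)$ to be the normal closure of $k(Z)$ over $\Omega^G$.
\end{proof}

\begin{lem}\label{speclem}
The existence of a core is unaffected by extension of the algebraically closed ground field. Moreover, let $\Lambda$ be a complete noetherian local domain with algebraically closed residue field, and let $(\mathcal{Z}\to\mathcal{X}_j)$ be a finite family of finite \'etale morphisms of smooth projective relative hyperbolic curves over $\Lambda$. If the geometric generic fiber of this family has no core, then neither has the special fiber.
\end{lem}

\begin{proof}
By~\cite[Expos\'e X]{SGA1}, the category of finite \'etale covers of a proper scheme is unchanged both by extension of an algebraically closed ground field and by restriction from $\Lambda$ to its residue field. The first claim follows from Lemma~\ref{corelem}. For the second, a cover $W$ of the special fiber as in Lemma~\ref{corelem} lifts to a finite \'etale cover of $\mathcal{Z}$ that is Galois over every $\mathcal{X}_j$. This cover is smooth and proper over $\Lambda$, so its geometric generic fiber is connected, and Lemma~\ref{corelem} applies again.
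\end{proof}

\subsection{Deformations of Correspondences}

From now on, $k$ has characteristic $p>0$. We write $T$ for the tangent bundle of any curve, and $\Fr$ for the absolute Frobenius morphism. The formation of each commutes with \'etale pullback.

\begin{lem}\label{injlem}
Let $f\colon Z\to X$ be a finite \'etale morphism of curves, and let $N$ be a line bundle of negative degree on $X$. Then $H^1(X,N)\to H^1(Z,f^*N)$ is injective.
\end{lem}

\begin{proof}
We may suppose that $f$ is Galois. By the Hochschild--Serre spectral sequence, the kernel is then $H^1(\Gal(Z|X),H^0(Z,f^*N))=0$.
\end{proof}

\begin{defn}
The \emph{tangent space} of an \'etale correspondence $(f_j\colon Z\to X_j)$ is the subspace
\[
H=\bigcap_j f_j^*H^1(X_j,T)
\]
of $H^1(Z,T)$.
\end{defn}

\begin{remark}\label{defrmk}
Consider deformations over artinian local $k$-algebras. The deformation functor of a hyperbolic curve is pro-representable, and a finite \'etale cover deforms uniquely with its base. The deformation functor of the correspondence is therefore the fiber product of those of the curves $X_j$ over that of $Z$. It is thus pro-represented by a complete noetherian local $k$-algebra $R$. By Lemma~\ref{injlem}, the tangent space of $R$ is $H$, and so $\dim R\le\dim_k H$.
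\end{remark}

\subsection{Higher Ramification}\label{ramss}

For a group $I$ of $k$-automorphisms of $k[[z]]$ and for $j\ge 0$, let $I_{(j)}$ be the subgroup of those $\sigma\in I$ such that $\sigma z\equiv z\pmod{z^{j+1}}$. If $I$ is finite, these are its lower ramification groups, for whose properties we refer to~\cite[Chapter IV]{Ser79}. In this case we define
\[
\lambda(I)=\sum_{j\ge1}\bigl(|I_{(j)}|-1\bigr).
\]
The different of $k((z))$ over $k((z))^I$ then has exponent $|I|-1+\lambda(I)$.

\begin{lem}\label{tamelem}
Suppose that $I$ is finite. Then $[I:I_{(1)}]$ divides $\lambda(I)$.
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer of $k((z))^I$. The $I$-invariant form $d\pi/\pi$ is a unit multiple of $z^{\lambda(I)}\,dz/z$, and $I$ acts on $(z)/(z^2)$ through a character of order $[I:I_{(1)}]$.
\end{proof}

\subsection{Shimura Curves}\label{shimss}

Let $B$ be an indefinite quaternion division algebra over $\mathbb{Q}$ of discriminant $\Delta$, and let $N\ge 4$ be prime to $\Delta$. Suppose that $p\nmid N\Delta$, and choose a prime $\ell\nmid pN\Delta$. We shall use the following standard facts, for which see~\cite{Buz97}, \cite[\S4]{DT94}, \cite{Kas99} and~\cite[\S3]{Kri18}.

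The Shimura curve attached to $B$ with $\Gamma_1(N)$-level structure has a smooth projective model over $W(\Fbar)$ with connected hyperbolic fibers. The $\ell$th Hecke correspondence on this model is finite \'etale and has no core in characteristic zero. The special fiber carries a line bundle $\underline{\omega}$ whose square is the canonical bundle. The Hasse invariant is a section of $\underline{\omega}^{\otimes(p-1)}$ whose divisor is the reduced supersingular locus, and this locus has the same preimage under both maps of the Hecke correspondence.

We take $(\Delta,N)=(6,5)$ if $p\ge7$, and $(\Delta,N)=(77,13)$ otherwise. By Lemma~\ref{speclem}, we obtain the following statement.

\begin{prop}\label{shimprop}
There is an integer $g_0$ such that, for every $p$ and every $k$, there exist an \'etale correspondence $X_1\xleftarrow{f_1}Z\xrightarrow{f_2}X_2$ over $k$ without a core, and $(p-1)$-canonical forms $\omega_j$ on $X_j$, such that
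\begin{enumerate}
\item each $X_j$ has genus at most $g_0$,
\item the divisor of $\omega_j$ is $2\Sigma_j$, where $\Sigma_j$ is reduced and non-empty, and
\item $f_1^*\omega_1=f_2^*\omega_2$.
\end{enumerate}
\end{prop}

Indeed, the two pullbacks of the square of the Hasse invariant have the same divisor, and so agree after one of them is multiplied by a constant.

\section{Correspondences without a Core over $\Fbar$}\label{invsec}

Throughout this section and the next, let $k=\Fbar$, and let $(f_j\colon Z\to X_j)$ be an \'etale correspondence over $k$ without a core. Let $g$ and $g_Z$ be the genera of $X_1$ and $Z$, and let $\Omega$, $\Pi_j$ and $G$ be as in Subsection~\ref{coress}. We call a divisor on $Z$, or a rational section or principal part of a power of $T$ on $Z$, \emph{invariant} if it is a pullback from $X_j$ for every $j$. Since the quotient of two non-zero invariant rational sections of $T^{\otimes a}$ lies in $\Omega^G=k$, the invariant rational sections of $T^{\otimes a}$ form a space of dimension at most one.

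\subsection{Invariant Functions and Divisors}

\begin{lem}\label{fieldlem}
There is no $\phi\in\Omega\setminus k$ such that $k(\phi)$ is stable under every $\Pi_j$.
\end{lem}

\begin{proof}
Suppose that $\phi$ is such an element. Its stabilizer in $\Pi_j$ is open, so $\Pi_j$ acts on $k(\phi)$ through a finite subgroup of $\PGL_2(k)$. These finitely many subgroups all lie in $\PGL_2(\mathbb{F}_q)$ for some $q$. Thus $G$ acts on $k(\phi)$ through a finite group, and $\Omega^G\ne k$, a contradiction.
\end{proof}

The next lemma is the form of~\cite[Theorem 9.6]{Kri18} that we need.

\begin{lem}\label{divlem}
There is a reduced effective invariant divisor $\Sigma$, possibly zero, of which every invariant divisor is an integer multiple.
\end{lem}

\begin{proof}
Let $D=f_j^*D_j$ be an invariant divisor of degree zero. As $k=\Fbar$, there exist $a\ge1$ and functions $\phi_j\in k(X_j)$ with divisors $aD_j$. On $Z$ these functions are proportional. They therefore lie in $\Omega^G=k$, and $D=0$.

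If there is no non-zero invariant divisor, let $\Sigma=0$. Otherwise, let $\Sigma$ be the support of one. For every invariant $D$, the divisor $(\deg\Sigma)D-(\deg D)\Sigma$ is invariant of degree zero, and hence vanishes. Since $\Sigma$ is reduced, $D$ is an integer multiple of $\Sigma$.
\end{proof}

For an invariant divisor $D$, we write $\|D\|=\deg D/(g_Z-1)$. Since $\Sigma$ is a pullback from $X_1$,
\begin{equation}\label{rhoeq}
\|\Sigma\|\ge\frac1{g-1}\quad\text{if }\Sigma\ne0.
\end{equation}

\subsection{Invariant Principal Parts}\label{ppss}

Suppose in this subsection that $\Sigma\ne0$. The group $G$ permutes the places of $\Omega$ above $\Sigma$. Fix one such place $v$, and let $G_v$ be its stabilizer. The completion $k((z))$ of $\Omega$ at $v$ is also the completion of each $k(X_j)$, and $G_v$ acts on it. Let $\chi\colon G_v\to k^\times$ be the character by which $G_v$ acts on $(z)/(z^2)$.

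The group $\Pi_j$ acts simply transitively on the places above any point of $X_j$. An invariant principal part is therefore the same as a $G$-invariant family of local principal parts, indexed by the places of $\Omega$ and supported above a finite subset of $Z$.

\begin{lem}\label{pplem}
The space $V$ of $G_v$-invariant elements of $k((z))/k[[z]]$ is zero.
\end{lem}

\begin{proof}
Suppose that $V\neq0$. Since $V$ is stable under $p$th powers, it is infinite-dimensional. Translating by $G$, we extend each $u\in V$ to an invariant principal part supported on the orbit of $v$. This principal part has a class in each $H^1(X_j,\OO)$. These spaces are finite-dimensional, so all of the classes vanish for some $u\ne0$. Our principal part is then that of a non-constant function $\phi_j\in k(X_j)$ for each $j$. The differences $\phi_1-\phi_j$ are regular on $Z$, and so are constant. Thus $\phi_1\in\Omega^G=k$, a contradiction.
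\end{proof}

\begin{cor}\label{ppcor}
Suppose that $\chi$ has finite order $r$. Let $u\in k((z))$ have a pole of order $p^ea$, where $a\ge 1$ is prime to $p$, and let $i\ge1$. If $\sigma u/u\equiv1\pmod{z^i}$ for all $\sigma\in G_v$, then $rp^e\ge i+1$. In particular, $r\ge2$.
\end{cor}

\begin{proof}
Choose $w\in k((z))$ such that $w^a=u$, and let $\sigma\in G_v$. Since $p\nmid a$, the unit $\sigma w/w$ is congruent modulo $z^i$ to its constant term, which is $\chi(\sigma)^{-p^e}$. Hence $\sigma w^r/w^r\equiv1\pmod{z^i}$. The element $w^r$ has a pole of order $rp^e$. If $rp^e\le i$, then $\sigma w^r-w^r\in k[[z]]$ for all $\sigma$, contrary to Lemma~\ref{pplem}. For the last claim, note that $p\nmid r$, and take $u=z^{-r}$ and $i=1$.
\end{proof}

\section{First-Order Deformations over $\Fbar$}

We retain the notation of Section~\ref{invsec}, and shall now bound the dimension of the tangent space $H$. For $n\ge0$, let $D_n$ be the largest multiple of $\Sigma$ such that $\|D_n\|<p^n$; if $\Sigma=0$, let $D_n=0$. Define
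\[
H_n=\bigl\{\xi\in H \bigm| \Fr^{n*}\xi\text{ has image zero in }H^1\bigl(Z,T^{\otimes p^n}(D_n)\bigr)\bigr\}.
\]
Each $H_n$ is a subspace of $H$, and $H_n\subseteq H_{n+1}$ because $pD_n\le D_{n+1}$.

If $\xi\in H_n$ is represented by a cocycle $(\xi_{\alpha\beta})$, then
\begin{equation}\label{cobeq}
\xi_{\alpha\beta}^{p^n}=s_\alpha-s_\beta
\end{equation}
for local sections $s_\alpha$ of $T^{\otimes p^n}(D_n)$. This line bundle has negative degree, so the $s_\alpha$ are determined by the cocycle, and their common principal part depends only on $\xi$. By Lemma~\ref{injlem}, the same construction can be carried out on each $X_j$. The principal part is therefore invariant.

\subsection{Pullback by Frobenius}

We shall use the theorem of Lange and Stuhler~\cite[Satz 1.4]{LS77} that a vector bundle $E$ on a curve over $\Fbar$ such that $\Fr^{n*}E\cong E$ for some $n\ge1$ becomes trivial on a finite \'etale cover.

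\begin{lem}\label{unionlem}
The space $H$ is the union of the subspaces $H_n$.
\end{lem}

\begin{proof}
Let $\xi\in H$, and let
\[
0\to T\to E\to\OO\to0
\]
be the corresponding extension on $Z$. For each $j$, it is the pullback of an extension on $X_j$.

Suppose first that $\Fr^{n*}E$ is semistable for all $n$. Let $N$ be a line bundle of degree $g_Z-1$ on $Z$. The bundles $\Fr^{n*}(E\otimes N)$ are semistable of degree zero and are defined over a single finite field, so two of them are isomorphic. By the theorem of Lange and Stuhler, there exist $a\ge0$ and a connected finite \'etale cover $W$ of $Z$ on which $\Fr^{a*}E\cong M\oplus M$ for a line bundle $M$. The subbundle $T^{\otimes p^a}$ then defines a morphism $\phi\colon W\to\mathbb{P}^1$, which is non-constant since $\deg T^{\otimes p^a}<\deg M$. We regard $\phi$ as an element of $\Omega$.

Fix $j$, and enlarge $W$ so that it is Galois over $X_j$. Both $\Fr^{a*}E$ and its subbundle descend to $X_j$. Each $\sigma\in\Gal(W|X_j)$ therefore gives an automorphism of the trivial $\mathbb{P}^1$-bundle over $W$ that carries the section $\phi$ to the section $\phi\circ\sigma$. As $W$ is projective and $\PGL_2$ is affine, this automorphism is constant. Thus $k(\phi)$ is stable under every $\Pi_j$, contrary to Lemma~\ref{fieldlem}.

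Hence some $\Fr^{n*}E$ has a line subbundle $L$ of degree greater than $-p^n(g_Z-1)$. Such a subbundle is unique, and remains so on every \'etale cover; it therefore descends to each $X_j$. Since $\deg L>\deg T^{\otimes p^n}$, the map $L\to\OO$ is non-zero. Its divisor of zeros $D$ is invariant and satisfies $\|D\|<p^n$, so $D\le D_n$. The inclusion of $L\cong\OO(-D)$ in $\Fr^{n*}E$ shows that $\Fr^{n*}\xi$ has image zero in $H^1(Z,T^{\otimes p^n}(D))$. Thus $\xi\in H_n$.
\end{proof}

The proof of the next lemma is the familiar argument by Cartier descent, as in~\cite{SB98}.

\begin{lem}\label{steplem}
The dimension of $H/H_0$ is at most one. If $p$ is odd and $H_0\ne0$, then $H=H_0$.
\end{lem}

\begin{proof}
Let $n\ge1$, and let $\nabla$ be the canonical connection on $T^{\otimes p^n}$, whose horizontal sections are the $p$th powers of sections of $T^{\otimes p^{n-1}}$. For $\xi\in H_n$, equation~\eqref{cobeq} shows that the sections $\nabla s_\alpha$ glue to a section $\eta(\xi)$ of $T^{\otimes(p^n-1)}(D_n+\Sigma)$. This section is independent of the cocycle and is invariant, and $\eta$ is a $p^n$-linear map.

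Suppose that $\eta(\xi)=0$. Then $s_\alpha=t_\alpha^p$, and $\xi_{\alpha\beta}^{p^{n-1}}=t_\alpha-t_\beta$. The polar divisor $D$ of the $t_\alpha$ is invariant, and $pD\le D_n$. Hence $D\le D_{n-1}$, and $\xi\in H_{n-1}$. Since $\eta$ takes values in a space of dimension at most one, it follows that $\dim H_n/H_{n-1}\le1$.

Now suppose that $H_n\ne H_{n-1}$, so that some $\eta(\xi)$ is non-zero. Then $\|D_n\|+\|\Sigma\|\ge2(p^n-1)$. Moreover, $D_n\ne0$, for otherwise $\eta(\xi)$ would be a regular section of a line bundle of negative degree. Therefore
\[
p^n-2<\|\Sigma\|<p^n.
\]
These inequalities hold for at most one $n\ge1$, and so the first claim follows from Lemma~\ref{unionlem}. If $H_0\ne0$, then $D_0\ne0$, so that $\|\Sigma\|<1$. The inequalities then force $p^n=2$, which proves the second claim.
\end{proof}

\subsection{Computation of Pole Orders}

\begin{lem}\label{polelem}
Let $h=\dim H_0$, and suppose that $h\ge1$. Then $g-1>2p^{h-2}$.
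\end{lem}

\begin{proof}
Since $H_0\neq0$, the divisor $\Sigma$ is non-zero, and we may use the notation of Subsection~\ref{ppss}. By~\eqref{cobeq}, each non-zero $\xi\in H_0$ determines a non-zero invariant principal part of $T$, which depends linearly on $\xi$. Its polar divisor is $i\Sigma$ for some $i\ge1$ such that $i\|\Sigma\|<1$. By~\eqref{rhoeq}, $i+1\le g-1$.

Taking principal parts at $v$ thus embeds $H_0$ in the space of $G_v$-invariants of $k((z))\partial_z/k[[z]]\partial_z$. Choose a basis of the image whose elements have distinct pole orders
\[
1\le i_1<\dots<i_h\le g-2,
\]
and lift it to vector fields $\theta_1,\dots,\theta_h$. For all $l$ and all $\sigma\in G_v$,
\[
\sigma\theta_l/\theta_l\equiv1\pmod{z^{i_l}}.
\]
Comparing constant terms, we find that $\chi^{i_l+1}=1$. Hence $\chi$ has finite order $r$, and each $n_l=(i_l+1)/r$ is a positive integer.

For $l<h$, the element $u=\theta_{l+1}/\theta_l$ of $k((z))$ has a pole of order $r(n_{l+1}-n_l)$ and satisfies $\sigma u/u\equiv1\pmod{z^{i_l}}$. Let $p^e$ be the largest power of $p$ dividing $n_{l+1}-n_l$. As $p\nmid r$, Corollary~\ref{ppcor} gives $rp^e\ge i_l+1$; that is, $p^e\ge n_l$.

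We claim that $n_l>p^{l-2}$ for all $l$. This is clear for $l=1$. If it holds for some $l<h$, then $e\ge l-1$, and so $n_{l+1}\ge n_l+p^e>p^{l-1}$. The claim follows. Since $r\ge2$ by Corollary~\ref{ppcor}, we conclude that $g-1\ge rn_h>2p^{h-2}$.
\end{proof}

\begin{prop}\label{tanprop}
The tangent space $H$ satisfies $\dim H<\log_p(g-1)+2$.
\end{prop}

\begin{proof}
Let $h=\dim H_0$. If $h=0$, then $\dim H\le1$ by Lemma~\ref{steplem}. Suppose that $h\ge1$, and apply Lemmas~\ref{steplem} and~\ref{polelem}. If $p$ is odd, then $\dim H=h$ and $p^{h-2}<g-1$. If $p=2$, then $\dim H\le h+1$ and $p^{h-1}<g-1$.
\end{proof}

\section{Deformations by Wild Ramification}

We now construct correspondences with many moduli. Let $n\ge0$, and let $k$ contain elements $a_1,\dots,a_n$ that are algebraically independent over $\mathbb{F}_p$. Let $A$ be the $\mathbb{F}_{p^2}$-subspace of $k$ spanned by $1,a_1,\dots,a_n$, so that $|A|=p^{2n+2}$. Furthermore, let $X_j$, $Z$, $\omega_j$ and $\Sigma_j$ be as in Proposition~\ref{shimprop}, let $\Sigma=f_j^{-1}(\Sigma_j)$, and write $\wp(x)=x^p-x$.

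\subsection{Preparatory Lemma}

For $s\in\Sigma_j$, let $K_s$ be the completion of $k(X_j)$ at $s$. Choose a uniformizer $z_s$ such that
\[
\omega_j=(1+O(z_s))\,z_s^2\,(dz_s)^{p-1}.
\]
Modulo $z_s^2$, this uniformizer is unique up to a $(p+1)$st root of unity. Such roots of unity lie in $\mathbb{F}_{p^2}$, and $k[[z_s]]\subseteq\wp(K_s)$. The extension
\[
L_s=K_s\bigl(\wp^{-1}(a/z_s): a\in A\bigr)
\]
is therefore independent of the choice of $z_s$. By Artin--Schreier theory, it is an elementary abelian extension of degree $|A|$ whose only ramification break is $1$. Its different has exponent $2(|A|-1)$.

\begin{lem}\label{coverlem}
For each $j$, there is a Galois cover $Y_j\to X_j$ of degree $|A|$ that is \'etale outside $\Sigma_j$, and whose completion above each $s\in\Sigma_j$ is $L_s$.
\end{lem}

\begin{proof}
Let $a\in A$. The map $\Fr-1$ is surjective on $H^1(X_j,\OO)$, and, since $X_j\setminus\Sigma_j$ is affine, every element of this space is the class of a principal part supported on $\Sigma_j$. Hence there exist $u_s\in K_s$ such that the principal part $(a/z_s-\wp(u_s))_{s\in\Sigma_j}$ is that of a function $h_a$ regular outside $\Sigma_j$. Adjoin $\wp^{-1}(h_a)$ to $k(X_j)$ for each $a$ in an $\mathbb{F}_p$-basis of $A$. The resulting Galois cover has degree at most $|A|$ and has the required completions, so its degree is exactly $|A|$.
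\end{proof}

\subsection{The Deformed Correspondence}

Since $Y_j\to X_j$ is totally ramified above $\Sigma_j$ and $f_j$ is \'etale, the fiber product $Z_j=Z\times_{X_j}Y_j$ is a connected smooth curve. Let $W$ be the curve whose function field is the compositum of the Galois extensions $k(Z_1)$ and $k(Z_2)$ of $k(Z)$.

\begin{prop}\label{famprop}
The curves $Y_1$, $Y_2$ and $W$ have the following properties.
\begin{enumerate}
\item $Y_1\leftarrow W\to Y_2$ is an \'etale correspondence.
\item This correspondence has no core.
\item The genus of $Y_1$ is at most $g_0p^{2n+3}$.
\item $\mu(Y_1)\ge n$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), observe that $Z_1$ and $Z_2$ are \'etale over $Z\setminus\Sigma$. Since $f_1^*\omega_1=f_2^*\omega_2$, they define the same Galois extension of the completion of $k(Z)$ at each point of $\Sigma$. Hence $W$ is \'etale over each $Z_j$, which is in turn \'etale over $Y_j$.

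For (2), let $\phi\in k(Y_1)\cap k(Y_2)$, and let $P_j$ be the characteristic polynomial of $\phi$ for the extension $k(Y_j)|k(X_j)$. Then $P_j$ is also the characteristic polynomial of $\phi$ for $k(Z_j)|k(Z)$. Thus $P_1$ and $P_2$ are powers of the minimal polynomial of $\phi$ over $k(Z)$, and both have degree $|A|$. They are therefore equal, and their coefficients lie in $k(X_1)\cap k(X_2)=k$. Hence $\phi\in k$.

For (3), let $g_1$ be the genus of $X_1$. Then $|\Sigma_1|=(p-1)(g_1-1)$, and the Riemann--Hurwitz formula gives
\[
g(Y_1)-1=|A|(g_1-1)+|\Sigma_1|(|A|-1)<p|A|(g_1-1).
\]

For (4), suppose that $Y_1$ is defined over an algebraically closed subfield $k_0$ of $k$. All automorphisms of the hyperbolic curve $Y_1$ are then defined over $k_0$. So, therefore, are the Galois cover $Y_1\to X_1$ and each of its branch points $s$. Let $t$ be a uniformizer at $s$ that is defined over $k_0$. The extension $L_s|K_s$ is obtained by base change from an elementary abelian extension of $k_0((t))$ whose only break is $1$. It is thus generated by $\wp^{-1}(A_0t^{-1})$ for an additive subgroup $A_0$ of $k_0$. Distinct elements of $kt^{-1}$ are distinct modulo $\wp(K_s)$, and so $A=cA_0$ for some $c\in k^\times$. Since $1\in A$, it follows that $c\in k_0$. Hence $a_1,\dots,a_n\in k_0$.
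\end{proof}

\section{Chains of Orbifold Quotients}

In this section, let $X$ be any curve of genus $g\ge2$ over $k$, and let $\Omega$ be a maximal unramified extension of $k(X)$.

\begin{defn}
An \emph{orbifold quotient} of $X$ is a field $F$ such that $k\subsetneq F\subseteq k(X)$ and $\Omega$ is Galois over $F$.
\end{defn}

If $k(X)$ is tamely ramified over such a field $F$, then $[k(X):F]\le84(g-1)$. If $k(X)$ is Galois over $F$, then the degree is bounded by the order of $\Aut(X)$. Neither bound applies in general, and we shall prove a chain condition instead. The division into cases in Proposition~\ref{chainprop} is that used by Stichtenoth~\cite{Sti73} for automorphism groups.

\subsection{Chains of Local Actions}

\begin{lem}\label{loclem}
Let $P_0\subseteq P_1\subseteq\cdots$ be finite $p$-groups of $k$-automorphisms of $k[[z]]$ whose union $P$ is infinite. Suppose that $\lambda(P_l)/|P_l|$ is bounded. Then there exist a rational number $\alpha\ge1$ and an integer $c\ge1$ such that $\lambda(P_l)=\alpha|P_l|-c$ for all large $l$.
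\end{lem}

\begin{proof}
We may refine the chain, and omit repetitions, so that each $P_l$ is normal of index $p$ in $P_{l+1}$. The ratio $\lambda(P_l)/|P_l|$ remains bounded on a subsequence. Let $b_l\ge1$ be the ramification break of $k((z))^{P_l}$ over $k((z))^{P_{l+1}}$. By the transitivity of the different,
\[
\lambda(P_{l+1})=\lambda(P_l)+(p-1)\,|P_l|\,b_l.
\]
Hence $b=\liminf b_l$ is finite. After discarding finitely many terms, we may suppose that $b_l\ge b$ for all $l$. Equality holds infinitely often, as the $b_l$ are integers.

Let $\varphi_l$ be the Herbrand function of $P_l$, and let $c_0=\varphi_0^{-1}(b)$, which is an integer. The function $\varphi_{l+1}$ is the composite of $\varphi_l$ with the function that is the identity up to $b_l$ and has slope $1/p$ thereafter. Thus $\varphi_l(c_0)=b$ for all $l$, and the right derivative of $\varphi_l$ at $c_0$ is divided by $p$ whenever $b_l=b$. This derivative is the reciprocal of $[P_l:P_l\cap P_{(c_0+1)}]$. Therefore $P_{(c_0+1)}$ has infinite index in $P$. Let $c\ge1$ be the least integer such that $P_{(c+1)}$ has infinite index. Then $P_{(c)}/P_{(c+1)}$ is an infinite elementary abelian group.

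We claim that $P_{(c+1)}$ is trivial. Suppose not, and let $c'>c$ be the integer such that $P_{(c+1)}=P_{(c')}\ne P_{(c'+1)}$. Let $Q=P_l\cap P_{(c)}$, where $l$ is so large that $Q_{(c')}\ne Q_{(c'+1)}$ and $[Q:Q_{(c')}]>(c'-c)^2$. Choose a subgroup $N$ of index $p$ in $Q_{(c')}$ that contains $Q_{(c'+1)}$. Since $Q_{(c')}/Q_{(c'+1)}$ is central in $Q/Q_{(c'+1)}$, the group $Q/N$ is a central extension of the $\mathbb{F}_p$-vector space $Q/Q_{(c')}$ by $\mathbb{Z}/p\mathbb{Z}$. Let $Q'$ be the preimage in $Q$ of a maximal isotropic subspace for the commutator pairing. Then $Q'/N$ is abelian, and $[Q':Q_{(c')}]>c'-c$. But
\[
c+\frac{c'-c}{[Q':Q_{(c')}]}
\]
is an upper ramification break of $Q'/N$, and it is not an integer. This contradicts the Hasse--Arf theorem and proves the claim.

For large $l$, the group $P_l$ surjects onto the finite group $P/P_{(c)}$. Hence
\[
\lambda(P_l)=\sum_{j=1}^c\left(\frac{|P_l|}{[P:P_{(j)}]}-1\right),
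\]
which has the required form.
\end{proof}

\subsection{The Chain Condition}

\begin{prop}\label{chainprop}
There is no infinite strictly decreasing sequence of orbifold quotients of $X$.
\end{prop}

\begin{proof}
Let $F$ be an orbifold quotient, let $Y$ be the corresponding curve, and let $d$ be the degree of the separable morphism $X\to Y$. The inertia group $I$ of $\Omega|F$ at a place is the Galois group of the extension of completions of $k(X)|F$ at that place. Up to conjugacy, it depends only on the underlying point $y$ of $Y$. Writing $e_y=|I|$ and $\lambda_y=\lambda(I)$, we obtain
\begin{equation}\label{rheq}
\frac{2g-2}{d}=2g(Y)-2+\sum_y\left(1+\frac{\lambda_y-1}{e_y}\right),
\end{equation}
where $y$ runs over the branch points. A tame branch point contributes at least $1/2$ to the sum, and a wild one contributes at least $1$. If $d>84(g-1)$, it follows that $g(Y)=0$ and that the branch locus consists of
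\begin{enumerate}
\item two wild points,
\item one wild point and two tame points of index two, or
\item one wild point and at most one tame point.
\end{enumerate}
In cases (1) and (2), equation~\eqref{rheq} shows that $1\le(\lambda_y-1)\,d/e_y\le2g-2$ for some wild point $y$. Both $\lambda_y$ and the integer $d/e_y$ are then bounded in terms of $g$. Since $|I_{(1)}|\le\lambda_y+1$, Lemma~\ref{tamelem} gives $e_y\le\lambda_y(\lambda_y+1)$. Thus $d$ is bounded in these two cases.

Now suppose that $F_0\supsetneq F_1\supsetneq\cdots$ are orbifold quotients. Their degrees $d_l$ tend to infinity, so we may suppose that all of them fall under case (3). Let $t_l$ be the index of the tame branch point, or $1$ if there is none. Let $S_l$ be the set of points of $X$ that are wildly ramified over $F_l$; these sets increase with $l$. Fix a place of $\Omega$ above $S_0$. The inertia groups $I_l$ of $\Omega|F_l$ at this place also increase with $l$. Write $\lambda_l=\lambda(I_l)$ and $|I_l|=m_lq_l$, where $q_l$ is the order of the wild inertia group $P_l$. Then $d_l=m_lq_l|S_l|$, and~\eqref{rheq} becomes
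\begin{equation}\label{nueq}
\lambda_l-1-\frac{m_lq_l}{t_l}=\nu_l,\qquad\text{where }\ \nu_l=\frac{2g-2}{|S_l|}.
\end{equation}
The sequence $(\nu_l)$ is positive and non-increasing.

If $q_l$ were bounded, then $P_l$ and $\lambda_l$ would be eventually constant, and so would $m_l$ by Lemma~\ref{tamelem}. By~\eqref{nueq}, the integers $t_l$ would then be eventually non-increasing, and hence eventually constant. The same would follow for $\nu_l$ and for $d_l$, which is impossible. Thus $q_l\to\infty$.

By Lemma~\ref{tamelem}, $\delta_l=t_l\lambda_l/m_l-q_l$ is an integer. By~\eqref{nueq}, $1+\nu_l=\delta_lm_l/t_l$. Hence $\delta_l\ge1$, and
\[
\lambda_l=(1+\nu_l)\left(1+\frac{q_l}{\delta_l}\right).
\]
In particular, $\lambda_l/q_l$ is bounded. By Lemma~\ref{loclem}, $\lambda_l=\alpha q_l-c$ for all large $l$, and so
\[
\frac{1+\nu_l}{\delta_l}=\alpha-\frac{c+1+\nu_l}{q_l}.
\]
The left side is therefore less than $\alpha$ and tends to $\alpha$. Consequently $\delta_l$ is bounded, and so is constant on a subsequence. On that subsequence the left side is non-increasing, a contradiction.
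\end{proof}

\section{Main Theorem}

It remains to assemble the results of the three preceding sections. We first transfer the bound of Proposition~\ref{tanprop} to an arbitrary ground field.

\subsection{Specialization}

\begin{prop}\label{upperprop}
Let $X$ be a curve of genus $g$ over $k$ that occurs in an \'etale correspondence without a core. Then $\mu(X)<\log_p(g-1)+2$.
\end{prop}

\begin{proof}
The correspondence is obtained by base change from a family of \'etale correspondences over the spectrum $S$ of a finitely generated $\Fbar$-subalgebra of $k$. The family of curves extending $X$ defines a morphism $S\to M_g$ whose image has dimension $\mu(X)$. Choose a smooth closed point $s$ of $S$ at which the fiber of this morphism has dimension $\dim S-\mu(X)$, and let $\Lambda=\widehat{\OO}_{S,s}$.

By Lemma~\ref{speclem}, the correspondence at $s$ has no core. Let $R$ and $H$ be its deformation ring and its tangent space. The morphism $\Spec\Lambda\to M_g$ factors through a local morphism $\Spec\Lambda\to\Spec R$, whose closed fiber accordingly has dimension at most $\dim S-\mu(X)$. Hence
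\[
\dim S=\dim\Lambda\le\dim R+\dim S-\mu(X).
\]
By Remark~\ref{defrmk} and Proposition~\ref{tanprop}, $\mu(X)\le\dim R\le\dim H<\log_p(g-1)+2$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that, for every prime $p$ and every $g\ge2$,
\[
\tfrac12\log_pg-C\ \le\ \mu_p(g)\ <\ \log_p(g-1)+2.
\]
\end{thm}

\begin{proof}
The upper bound follows from Proposition~\ref{upperprop}. For the lower bound, let $g_0$ be as in Proposition~\ref{shimprop}, and let $n$ be the largest integer such that $g_0p^{2n+3}\le g$. Then $\mu_p(g)\ge n$; this is trivial if $n<0$, and it follows from Proposition~\ref{famprop} otherwise. Since $n>\frac12\log_pg-\frac12\log_pg_0-\frac52$, we may take $C=\frac12\log_2g_0+\frac52$.
\end{proof}

\subsection{Application to the Finiteness Problem}

\begin{thm}\label{finthm}
Let $X$ be a curve of genus $g\ge2$ over $k$ such that $\mu(X)\ge\log_p(g-1)+2$. Then, for every $g'$, only finitely many isomorphism classes of curves of genus $g'$ over $k$ are isogenous to $X$.
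\end{thm}

\begin{proof}
Let $\Omega$ be a maximal unramified extension of $k(X)$. For each curve $Y$ isogenous to $X$, choose a $k$-embedding of $k(Y)$ in $\Omega$ that makes $\Omega$ a maximal unramified extension of $k(Y)$. Any finitely many such curves $Y_1,\dots,Y_a$ occur together with $X$ in an \'etale correspondence, given by the compositum of their function fields. By Proposition~\ref{upperprop}, this correspondence has a core. By Lemma~\ref{corelem}, the field $k(X)\cap k(Y_1)\cap\dots\cap k(Y_a)$ is thus an orbifold quotient of $X$.

By Proposition~\ref{chainprop}, one of these intersections is minimal. Call it $F$; it is contained in every $k(Y)$. If $Y$ has genus $g'$, then the Riemann--Hurwitz formula for a common \'etale cover of $X$ and $Y$ gives
\[
[k(Y):F]=\frac{g'-1}{g-1}\,[k(X):F].
\]
The group $\Gal(\Omega|F)$ contains the fundamental group of $X$ as an open subgroup, and so is topologically finitely generated by~\cite[Expos\'e X]{SGA1}. It therefore has only finitely many open subgroups of any given index.
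\end{proof}

Since $2g-1\ge\log_2(g-1)+2$ for all $g\ge2$, we obtain the following corollary.

\begin{cor}
In every characteristic $p$ and every genus $g\ge2$, Problem~\ref{finprob} has an affirmative answer for the geometric generic curve and for the geometric generic hyperelliptic curve.
\end{cor}

\begin{remark}
Two questions are left open. Firstly, the bounds in Theorem~\ref{mainthm} differ by a factor of two. The factor arises because the space $A$ must be stable under the $(p+1)$st roots of unity, so that each new modulus multiplies the degree of $Y_1$ over $X_1$ by $p^2$. We do not know whether another correspondence would allow a factor of $p$ instead.

Secondly, we have not resolved Problem~\ref{finprob} for curves with fewer than $\log_p(g-1)+2$ moduli, and in particular not for curves over $\Fbar$. The proof of Theorem~\ref{finthm} does show that any counterexample must occur in an \'etale correspondence without a core.
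\end{remark}

\begin{thebibliography}{LRS93}

\bibitem[Bel23]{Bel23}
J.~Bella\"iche, \emph{On self-correspondences on curves}, Algebra Number Theory \textbf{17} (2023); arXiv:2004.09689.

\bibitem[Buz97]{Buz97}
K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[DT94]{DT94}
F.~Diamond and R.~Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. \textbf{115} (1994), 435--462.

\bibitem[Gro71]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[HP14]{HP14}
E.~Hallouin and M.~Perret, \emph{Recursive towers of curves over finite fields using graph theory}, Mosc. Math. J. \textbf{14} (2014), 773--806.

\bibitem[Kas99]{Kas99}
P.~Kassaei, \emph{$p$-adic modular forms over Shimura curves over $\mathbb{Q}$}, Ph.D. thesis, Massachusetts Institute of Technology, 1999.

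\bibitem[Kri18]{Kri18}
R.~Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214.

\bibitem[LRS93]{LRS93}
G.~Laumon, M.~Rapoport and U.~Stuhler, \emph{$\mathcal{D}$-elliptic sheaves and the Langlands correspondence}, Invent. Math. \textbf{113} (1993), 217--338.

\bibitem[LS77]{LS77}
H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[Mar91]{Mar91}
G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Moc98]{Moc98}
S.~Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra \textbf{131} (1998), 227--244.

\bibitem[SB98]{SB98}
N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem[Ser79]{Ser79}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

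\bibitem[Sti73]{Sti73}
H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. I}, Arch. Math. \textbf{24} (1973), 527--544.

\end{thebibliography}

\end{document}
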